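\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\val}{{\bf value}}
\newcommand{\cl}{{\bf clicks}}
\newcommand{\cost}{{\bf cost}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Stochastic Budget Optimization without Independence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An advertiser with a daily budget commits to bids before she knows the day's traffic. This problem is approximable when keywords are independent and hard when their correlation is arbitrary. We study the range in between. Suppose that the rest of the market can change a keyword's probabilities, clicks and costs by at most a factor $\kappa$, and that the joint distribution is otherwise arbitrary and available only through samples.
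\begin{description}
\item[Algorithm] For every constant $\kappa$ there is a polynomial-time approximation scheme, even with multiple slots and random prices. The exponent of its running time is polynomial in $\kappa/\eps$.
\item[Complexity] Under Gap-ETH, polynomial growth of the exponent in $\kappa$ is necessary.
\end{description}
The method is not specific to advertising. It gives approximation schemes for unit-demand pricing and, with $1+\eps$ capacity, for non-adaptive and chance-constrained stochastic knapsack, under every Markov random field of bounded weighted degree. No decay of correlations is needed. The main tool is a rounding theorem for linear programming hierarchies in which the number of levels does not depend on the number of items.
\end{abstract}

\section{Introduction}

Muthukrishnan, P\'al and Svitkina \cite{MPS} introduced stochastic budget optimization and studied it under three models of traffic. They solved the model in which all keywords move in proportion, gave a $(2+\eps)$-approximation for independent keywords, and proved that an explicit list of scenarios makes the problem NP-hard. They asked for positive results about scenarios, for sampling bounds, and for a model that is realistic and expressive yet still tractable.

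The last question is not particular to advertising. The known approximation schemes for stochastic knapsack and for multi-item pricing rely on independence: they summarize each item by a short signature and add up the signatures. For dependent items, the standard model is a Markov random field of weighted degree $\Delta$, and the known guarantees lose a factor that grows with $\Delta$. We show that, for the non-adaptive problems considered here, one can come within $1-\eps$ of the best solution at every fixed strength of dependence.

\subsection{The Budget Optimization problem}

There are $n$ keywords. Keyword $i$ has a finite set $A_i$ of \emph{options}, such as the slots that can be won by different bids. Let $\cA$ be the disjoint union of the $A_i$, and let $i(e)$ be the keyword of option $e$. A \emph{solution} is a vector $x\in\{0,1\}^{\cA}$ that selects at most one option per keyword.

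On a given day, option $e$ would bring $V_e\ge0$ clicks (or units of value) at total cost $C_e\geq 0$. We scale the budget to $1$. As in \cite{MPS}, a campaign that is too expensive runs for the fraction of the day that it can afford:
\[
\val(x)=\frac{\sum_e x_eV_e}{\max\left(1,\sum_e x_eC_e\right)} .
\]
The {\sc Stochastic Budget Optimization} problem (SBO) is to maximize $\E[\val(x)]$.

\subsection{Stochastic model}

\begin{definition}[$\kappa$-dependent model]\label{def:model}
Keyword $i$ has a finite set of states and a \emph{forecast} $\nu_i$, which is a distribution of full support on these states. Each $e\in A_i$ has nonnegative tables $\cl_e(\cdot)$ and $\cost_e(\cdot)$ indexed by the states. A day consists of a scenario $\theta$, states $\omega=(\omega_1,\dots,\omega_n)$, and a volume $\Gamma>0$ independent of $(\theta,\omega)$. For $e\in A_i$,
\[
V_e=\Gamma\,\alpha_e(\theta)\,\cl_e(\omega_i),\qquad C_e=\Gamma\,\beta_e(\theta)\,\cost_e(\omega_i),
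\]
where $\alpha_e(\theta),\beta_e(\theta)\in[1/\kappa,\kappa]$. The joint law of $(\theta,\omega)$ is arbitrary, except that for every $i$ and every state $\sigma$,
\begin{equation}\label{eq:dep}
\nu_i(\sigma)/\kappa\ \le\ \Pr[\omega_i=\sigma\mid\theta,\omega_{-i}]\ \le\ \kappa\,\nu_i(\sigma).
\end{equation}
\end{definition}

The input consists of $\kappa$, the forecasts, the tables, and the law of $\Gamma$ as a finite list. Its bit length is $N$, and $\nu_{\min}$ is the smallest forecast probability. The algorithm can draw independent samples of $(\alpha,\beta,\omega)$. The definition covers the following cases.

\begin{description}
\item[Proportional and independent models] Both have $\kappa=1$.

\item[Scenario model] Each keyword has one state, and $\kappa$ bounds how far a scenario departs from the forecast. The number of scenarios is unrestricted.

\item[Markov random fields] Here $\Pr[\omega]\propto\exp\big(\sum_i\psi_i(\omega_i)+\sum_{I}\psi_I(\omega_I)\big)$, with $I$ ranging over the edges of a hypergraph. The \emph{weighted degree} is $\Delta=\max_{i,\omega}|\sum_{I\ni i}\psi_I(\omega_I)|$. Condition \eqref{eq:dep} holds with $\nu_i\propto\exp(\psi_i)$ and $\kappa=\exp(2\Delta)$.
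\end{description}

\subsection{Our results}

Our algorithms are randomized and succeed with probability at least $2/3$.

\begin{theorem}\label{thm:main}
In the $\kappa$-dependent model, a $(1-\eps)$-approximate solution to SBO can be found in time $N^{\poly(\kappa/\eps)}\cdot\poly(1/\nu_{\min})$. The second factor is not needed if the conditional probabilities in \eqref{eq:dep} can be computed in polynomial time.
\end{theorem}

The second factor only pays for observing rare states. It disappears in the three models of \cite{MPS}, and for a Markov random field whose potentials are given along with the samples. The theorem also holds for the fractional bids of \cite{MPS}, and polynomially many samples evaluate all solutions at once (Section~\ref{sec:sbo}).

\begin{theorem}\label{thm:hard}
Assume randomized Gap-ETH. For no function $f$ can a $\frac{29}{30}$-approximate solution to SBO be found in time $f(\kappa)N^{o(\kappa^2)}$. This holds already in the scenario model with one slot and a fixed cost per click for each keyword.
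\end{theorem}

Thus, for small constant $\eps$, the best exponent is $\kappa^{\Theta(1)}$. The same algorithm applies to three classical problems.

\begin{theorem}\label{thm:apps}
Suppose that the data of item $i$ are given functions of a state $\omega_i$, and that the states satisfy \eqref{eq:dep}. Each of the following can be found within the time bounds of Theorem~\ref{thm:main}.
\begin{enumerate}
\item[(a)] \emph{Unit-demand pricing:} item prices that earn at least $1-\eps$ times the revenue of the best item prices.
\item[(b)] \emph{Non-adaptive knapsack:} an insertion order whose expected value with capacity $1+\eps$ is at least $1-\eps$ times that of the best order with capacity $1$.
\item[(c)] \emph{Chance-constrained knapsack:} a set whose size exceeds $1+\eps$ with probability at most $p+\eps$, and whose profit is at least $1-\eps$ times that of any set whose size exceeds $1$ with probability at most $p$.
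\end{enumerate}
\end{theorem}

These results hold for every constant $\Delta$. This range includes low-temperature fields, in which correlations do not decay and approximate counting is NP-hard \cite{SS}. Access to samples is what allows us to avoid that barrier.

\subsection{Related work}

For SBO in the single-slot scenario model, DasGupta and Muthukrishnan \cite{DM} gave an approximation ratio logarithmic in the spread of the costs per click, and nearly matching hardness. They also treated multiple slots and a fixed number of scenarios. For independent keywords, the prefix analysis of \cite{MPS} fails with multiple slots, as its authors observe.

The knapsack problems in Theorem~\ref{thm:apps} go back to Kleinberg, Rabani and Tardos \cite{KRT}, Goel and Indyk \cite{GI}, and Dean, Goemans and Vondr\'ak \cite{DGV}. For independent items, approximation schemes with $1+\eps$ capacity were developed by Bhalgat, Goel and Khanna \cite{BGK}, Li and Deshpande \cite{LD}, and Li and Yuan \cite{LY}. Our use of the Fourier transform comes from \cite{LD}.

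For unit-demand pricing with independent values, Cai and Daskalakis \cite{CD} gave an additive scheme, and Bowers, Garbea, Pountourakis and Taggart \cite{BGPT} gave a multiplicative one. Claim~\ref{cl:tail} below plays the role of the utility alignment property of \cite{BGPT}, and our blocks of levels resemble their quantile bins.

Cai and Oikonomou \cite{CO} began the study of pricing under Markov random fields, with ratio $\exp(O(\Delta))$. Livanos, Patton and Singla \cite{LPS} improved it to $O(\Delta)$. These ratios hold against the optimal mechanism, which is a stronger benchmark than ours. We know of no better earlier guarantee against the optimal prices.

Our relaxation is of Sherali--Adams type \cite{SA}. Rounding by conditioning is due to Barak, Raghavendra and Steurer \cite{BRS} and Raghavendra and Tan \cite{RT}. Reweighting by coordinates sampled from the solution appears in Barak, Kelner and Steurer \cite{BKS}. The usual entropy potential for a sampled coordinate starts at $\log n$, which would lead to quasi-polynomial time. The new ingredients here are a potential bounded by an absolute constant and a Lindeberg-type replacement argument showing that this potential controls the rounding error.

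\subsection{Map}

Section~\ref{sec:core} proves the rounding theorem. Section~\ref{sec:layer} turns its additive guarantee into a multiplicative one for a general selection problem. Sections~\ref{sec:sbo} and~\ref{sec:ext} derive Theorems~\ref{thm:main} and~\ref{thm:apps}. The Appendix contains the proof of Theorem~\ref{thm:hard} and the remaining details. Throughout, $\eps\le1/2$.

\section{Products of dependent factors}\label{sec:core}

Fix rational weights $m_e\in[0,1]$. Let $Q\subseteq\mathbb R^{\cA}$ be a nonempty rational polytope given by a list of affine \emph{constraints} $\ell(x)\ge0$. The list must include
\[
x_e\quad(e\in\cA),\qquad 1-\sum_{e\in A_i}x_e\quad(i\le n),\qquad 1-m\cdot x .
\]
Let $y_e$ and $R_e$ be complex random variables with $|y_e|\le1$. For each $i$, let $\cF_i$ be a $\sigma$-field with respect to which all $y_f$ with $f\notin A_i$ are measurable. Assume that, for given $K\ge1$ and $W>0$,
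\begin{equation}\label{eq:dom}
\E\big[|y_e-1|\ \big|\ \cF_i\big]\le Km_e,\qquad \E\big[|R_e|\ \big|\ \cF_i\big]\le Wm_e\qquad(e\in A_i).
\end{equation}
Put $z_j(x)=\sum_{f\in A_j}x_f(y_f-1)$. For $x\in Q$, the number $1+z_j(x)$ is a convex combination of points in the unit disk. The objective is
\[
\Phi(x)=\mathrm{Re}\ \E\sum_e x_eR_e\prod_{j\ne i(e)}\big(1+z_j(x)\big).
\]
To \emph{round} $\bar x\in Q$, let each item $i$ independently pick $e\in A_i$ with probability $\bar x_e$. Each term of $\Phi$ involves an item at most once, so rounding preserves $\Phi$ in expectation.

\begin{theorem}\label{thm:core}
Suppose that $(y,R)$ can be sampled and that $|R_e|\le\Lambda W$ always. In time $N^{\poly(K/\eps)}\poly(\Lambda)$, where $N$ is the length of the description of $Q$, one can find a random $\bar x\in Q$ with $\E\,\Phi(\bar x)\ge\max_Q\Phi-\eps W$.
\end{theorem}

The idea is to solve a relaxation whose solution acts like a distribution over $Q$, and then to condition on options drawn from it. Our measure of progress is the predicted value of a product of the factors $1+z_j$. This prediction is a bounded martingale, so it soon stops moving. At that point one more option says almost nothing about the product, and the options can be replaced by their means one item at a time. Condition \eqref{eq:dom} lets us use a single measure of progress for all options.

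\subsection{The relaxation}

Set
\[
\eta=\eps/K,\qquad d=\big\lceil 22K+\log_2(1/\eps\eta)\big\rceil,\qquad L=\big\lceil(K/\eps)^6\big\rceil .
\]
A \emph{feasible functional of degree $D$} is a linear map $\cL$ on real polynomials of degree at most $D$ such that $\cL(1)=1$ and $\cL(\pi)\ge0$ for every product $\pi$ of at most $D$ constraints, repetitions allowed. We extend it linearly to complex coefficients. Evaluation at a point of $Q$ is an example. The following facts hold whenever the degrees permit.
\begin{itemize}
\item The vector of \emph{means} $(\cL(x_e))_e$ lies in $Q$.
\item For a monomial $q$ and a product $\pi$ of constraints, $0\le\cL(\pi q)\le\cL(\pi)$. This is because $1-x_e$ is a sum of constraints.
\item We have $\cL((m\cdot x)^k)\le1$, because $1-(m\cdot x)^k=(1-m\cdot x)\sum_{j<k}(m\cdot x)^j$.
\item If $\cL(\pi)>0$, then $q\mapsto\cL(\pi q)/\cL(\pi)$ is feasible of degree $D-\deg\pi$. If $\cL(\pi)=0$, then $\cL(\pi q)=0$ for all $q$, and we omit such terms from sums.
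\end{itemize}

Give each item a label $u_j$, uniform in $[0,1]$ and independent of everything else. Let $U(u)=\{j:u_j<u\}$ and $J=U(1-\eta)$. For a set $U$ of items, define the truncated product
\[
Z_U(x)=\sum_{I\subseteq U,\ |I|\le d}\ \prod_{j\in I}z_j(x).
\]
In place of $\Phi$ we use the polynomial
\[
P(x)=\mathrm{Re}\ \E\sum_e x_eR_e\,Z_{J\setminus i(e)}(x),
\]
which has degree at most $d+1$. For a family $\varphi(U)$ of random variables indexed by sets of items, define the Hilbert seminorm
\[
\|\varphi\|^2=\E|\varphi(J)|^2+\int_0^{1-\eta}\E|\varphi(U(u))|^2\,du .
\]
We write $\cL Z$ for the family $U\mapsto\cL(Z_U)$.

Let $a_j(x)=\sum_{f\in A_j}x_f|y_f-1|$, and let $H_k$ be the $k$th elementary symmetric polynomial in $a_1,\dots,a_n$. Applying \eqref{eq:dom} to one item after another gives, coefficient by coefficient,
\begin{equation}\label{eq:mom}
\E\,H_k\ \le\ K^k(m\cdot x)^k/k! .
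\end{equation}

\subsection{Replacing options by their means}

Let $\cM$ be feasible of degree at least $d+1$, with means $\bar x$. Write $\cM_e(q)=\cM(x_eq)/\bar x_e$, and define
\[
\delta_e(U)=\cM_e(Z_U)-\cM(Z_U),\qquad \cV(\cM)=\sum_e m_e\bar x_e\|\delta_e\|^2 .
\]

\begin{lemma}\label{lem:replace}
$\displaystyle|\cM(P)-\Phi(\bar x)|\le W\big(2\eps+2K^3\eps^{-2}\sqrt{\cV(\cM)}\big)$.
\end{lemma}

\begin{proof}
Let $\chi(U)\ge0$ be any family that is independent of the labels. For $u\le1-\eta$, item $i$ is missing from $U(u)$ with probability at least $\eta$, independently of everything else. Hence
\begin{equation}\label{eq:loo}
\E\,\chi(U(u)\setminus i)\le\eta^{-1}\,\E\,\chi(U(u)).
\end{equation}

We first bound the error
\[
\mathrm{err}(U)=\Big|\cM(Z_U)-\prod_{j\in U}(1+z_j(\bar x))\Big| .
\]
For $i\notin U$ we have $Z_{U\cup i}=(1+z_i)Z_U-z_i\sum_{I\subseteq U,|I|=d}\prod_{j\in I}z_j$. Also,
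\[
\cM\big((1+z_i)Z_U\big)=(1+z_i(\bar x))\,\cM(Z_U)+\sum_{e\in A_i}\bar x_e(y_e-1)\,\delta_e(U).
\]
Since $|1+z_i(\bar x)|\le1$ and $\cM$ is nonnegative on monomials,
\begin{equation}\label{eq:step}
\mathrm{err}(U\cup i)\le\mathrm{err}(U)+\sum_{e\in A_i}\bar x_e|y_e-1|\,|\delta_e(U)|+\cM\Big(a_i\sum_{I\subseteq U,|I|=d}\ \prod_{j\in I}a_j\Big).
\end{equation}
Start from $\mathrm{err}(\emptyset)=0$ and insert the items of $J$ in the order of their labels. The last terms in \eqref{eq:step} add up to at most $\cM(H_{d+1})$. By \eqref{eq:mom}, this has expectation at most $K^{d+1}/(d+1)!\le2^{-d}$. For $i\notin U$, the variable $\delta_e(U)$ is $\cF_i$-measurable. Therefore
\begin{align*}
\E\,\mathrm{err}(J)
&\le2^{-d}+\sum_e\bar x_e\int_0^{1-\eta}\E\Big[|y_e-1|\,\big|\delta_e(U(u)\setminus i(e))\big|\Big]\,du\\
&\le2^{-d}+\frac K\eta\sum_e m_e\bar x_e\int_0^{1-\eta}\E\big|\delta_e(U(u))\big|\,du
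\ \le\ 2^{-d}+\frac K\eta\sqrt{\cV(\cM)} .
\end{align*}
The second inequality uses \eqref{eq:dom} and \eqref{eq:loo}. The third is Cauchy--Schwarz, with $m\cdot\bar x\le1$.

Now let $\Phi_J$ be defined like $\Phi$, with the product restricted to $j\in J\setminus i(e)$. We have
\[
\cM(P)=\mathrm{Re}\ \E\sum_e\bar x_eR_e\big(\cM(Z_{J\setminus i(e)})+\delta_e(J\setminus i(e))\big).
\]
The same three tools give
\begin{align*}
|\cM(P)-\Phi_J(\bar x)|
&\le W\sum_e m_e\bar x_e\,\E\big[\mathrm{err}(J\setminus i(e))+|\delta_e(J\setminus i(e))|\big]\\
&\le\frac W\eta\Big(\E\,\mathrm{err}(J)+\sqrt{\cV(\cM)}\Big)
\ \le\ W\Big(\frac{2^{-d}}\eta+\frac{2K}{\eta^2}\sqrt{\cV(\cM)}\Big).
\end{align*}
Finally, removing the factor of item $j$ changes a product by at most $a_j(\bar x)$, and this happens with probability $\eta$. By \eqref{eq:dom}, $|\Phi(\bar x)-\Phi_J(\bar x)|\le\eta KW$. The lemma follows from the choice of $\eta$ and $d$.
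\end{proof}

\begin{claim}\label{cl:point}
For every $x\in Q$, we have $|P(x)-\Phi(x)|\le2\eps W$ and $\|Z(x)\|^2\le8$.
\end{claim}

\begin{proof}
Let $\cM$ be evaluation at $x$. All $\delta_e$ vanish, so Lemma~\ref{lem:replace} gives the first part, and \eqref{eq:step} gives $|Z_U(x)|\le1+H_{d+1}(x)$.

Expand $H_{d+1}^2$ as a sum over pairs of sets $I,I'$. Since $a_j\le2$, the term of $(I,I')$ is at most $2^{|I\cap I'|}\prod_{j\in I\cup I'}a_j$. For a fixed union of size $k$, these coefficients sum to at most $4^k$. By \eqref{eq:mom} and $d\ge22K$,
\[
\E\,H_{d+1}(x)^2\le\sum_{k>d}\frac{(4K)^k}{k!}\le\sum_{k>d}2^{-k}\le1 .
\]
So $\E|Z_{U(u)}(x)|^2\le4$ for every $u$, which proves the second part.
\end{proof}

\subsection{Finding a solution}

\begin{proof}[Proof of Theorem~\ref{thm:core}]
Put $p_e=m_ex_e$ and $p_\bot=1-m\cdot x$. These polynomials sum to $1$. For a word $c=c_1\dots c_t$ over $\cA\cup\{\bot\}$, put $p_c=p_{c_1}\cdots p_{c_t}$.

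Let $\cL$ be feasible of degree $L+d$. For each $t\le L$, the numbers $\cL(p_c)$ form a distribution on words of length $t$. Let $\cL_c(q)=\cL(p_cq)/\cL(p_c)$, and define the potential
\[
\Psi_t(\cL)=\sum_{|c|=t}\cL(p_c)\,\|\cL_cZ\|^2 .
\]
The function $\Psi_L$ is convex in $\cL$, because each term is a positive semidefinite quadratic form divided by a linear form. We solve the convex program
\begin{equation}\label{eq:prog}
\text{maximize}\quad\cL(P)-\eps W\,\Psi_L(\cL)\quad\text{over feasible $\cL$ of degree $L+d$}
\end{equation}
to within $\eps W$. Section~\ref{app:solve} shows how to do this from samples. For evaluation at a point $x$ we have $\Psi_L=\|Z(x)\|^2$. By Claim~\ref{cl:point}, the functional found has objective value at least $\max_Q\Phi-11\eps W$.

Choose $t$ uniformly from $\{0,\dots,L-1\}$, and choose a word $c$ of length $t$ with probability $\cL(p_c)$. Output the means $\bar x$ of $\cL_c$.

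Appending a random letter $b$ to $c$ is a martingale step, since $\cL_cZ=\sum_b\cL_c(p_b)\,\cL_{cb}Z$. The variance identity in Hilbert space gives
\[
\Psi_{t+1}-\Psi_t=\sum_{|c|=t}\cL(p_c)\sum_b\cL_c(p_b)\,\|\cL_{cb}Z-\cL_cZ\|^2\ \ge\ \sum_{|c|=t}\cL(p_c)\,\cV(\cL_c),
\]
where the inequality drops the letter $\bot$. Summing over $t$ yields $\E\,\cV(\cL_c)\le\Psi_L/L$. Moreover, $\E\,\cL_c(P)=\cL(P)$. By Lemma~\ref{lem:replace}, Jensen's inequality and the choice of $L$,
\[
\E\,\Phi(\bar x)\ \ge\ \cL(P)-2\eps W-2\eps W\sqrt{\Psi_L}\ \ge\ \cL(P)-\eps W\Psi_L-3\eps W\ \ge\ \max_Q\Phi-14\eps W .
\]
Rescaling $\eps$ completes the proof.
\end{proof}

\section{Layered selection}\label{sec:layer}

Fix $\gamma\in(0,1]$. Let $h$ equal $1$ on $[0,1]$, equal $0$ on $[1+\gamma,\infty)$, and be linear in between.

\begin{definition}
In a \emph{layered} instance there are levels $t=1,\dots,T$. Option $e$ has random rewards $r_e^t\ge0$ and random loads $2\ge s_e^1\ge\dots\ge s_e^T\ge s_e^{T+1}=0$. The value of a solution is
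\[
F(x)=\E\sum_t\Big(\sum_e x_er_e^t\Big)\,h\Big(\sum_f x_fs_f^t\Big).
\]
For each $i$, let $\cF_i$ be a $\sigma$-field that determines the loads of all other items. The instance is \emph{$\kappa$-regular} if we are given numbers $\mu_e^t\in[0,2]$, with $\mu_e^{T+1}=0$, and $w_e^t\ge0$, such that for all $e\in A_i$ and $t\le T$,
\begin{align}
\E[s_e^t\mid\cF_i]&\ge\mu_e^t/\kappa, & \E[s_e^t-s_e^{t+1}\mid\cF_i]&\le\kappa(\mu_e^t-\mu_e^{t+1}),\label{eq:R1}\\
\E[r_e^t\mid\cF_i]&\le\kappa w_e^t, & \E\sum_{t'\ge t}r_e^{t'}h(s_e^{t'})&\ge\frac1\kappa\sum_{t'\ge t}w_e^{t'}.\label{eq:R2}
\end{align}
\end{definition}

Summing the second inequality in \eqref{eq:R1} gives $\E[s_e^t\mid\cF_i]\le\kappa\mu_e^t$. Let $\OPT=\max_xF(x)$, which we may assume is positive.

\begin{theorem}\label{thm:layer}
Suppose that a $\kappa$-regular instance can be sampled, and that $r_e^t\le\Lambda w_e^t$ always. A solution with $F(x)\ge(1-\eps)\OPT$ can be found in time $N^{\poly(\kappa/(\gamma\eps))}\poly(\Lambda)$, where $N$ is the length of the given numbers. The factor $\poly(\Lambda)$ is not needed if we can compute conditional expectations of the variables of item $i$ given $\cF_i$.
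\end{theorem}

The proof has three steps. We discard the levels at which the optimal solution is heavily loaded, group the other levels into a constant number of blocks, and use the Fourier transform of $h$ to obtain a product.

\subsection{Evaluating a solution}\label{sec:eval}

Selecting $e$ alone shows, by \eqref{eq:R2}, that $\sum_tw_e^t\le\kappa\OPT$. Hence the value of any solution on one sample lies in $[0,n\Lambda\kappa\OPT]$. By Hoeffding's inequality and a union bound, $O(|\cA|(n\Lambda\kappa/\eps)^2)$ samples estimate $F$ to within $\eps\OPT$ on all solutions simultaneously.

If conditional expectations are available, we replace the term of option $e$ by its expectation given $\cF_{i(e)}$. The same bound then holds with $\kappa$ in place of $\Lambda$.

\subsection{Few levels matter}

Let $x^*$ be optimal, with support $S$. Put
\[
M_t=\sum_{e\in S}\mu_e^t,\qquad W_t=\sum_{e\in S}\sum_{t'\ge t}w_e^{t'} .
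\]
Both are nonincreasing in $t$.

\begin{claim}\label{cl:raw}
$W_t\le(4\kappa^4/\gamma)\max(1,M_t)\,\OPT$.
\end{claim}

\begin{proof}
Keep each option of $S$ independently with probability $q=\gamma/(2\kappa^3\max(1,M_t))$, and count only the levels $t'\ge t$. We have $h(s+z)\ge h(s)-z/\gamma$. For distinct $e,f\in S$ we also have $\E[r_e^{t'}s_f^{t'}]\le\kappa^2w_e^{t'}\mu_f^t$. So
\[
\OPT\ \ge\ qW_t\Big(\frac1\kappa-\frac{q\kappa^2M_t}\gamma\Big)\ \ge\ \frac{qW_t}{2\kappa}.\qedhere
\]
\end{proof}

\begin{claim}\label{cl:tail}
There is an integer $K_0=O(\kappa\log(\kappa/\gamma\eps))$, depending only on $\kappa,\gamma,\eps$, such that the levels with $M_t>K_0$ contribute at most $\eps\OPT$ to $F(x^*)$.
\end{claim}

\begin{proof}
On $[0,2]$ we have $\exp(-s)\le1-s/3$. Conditioning on one item after another and using \eqref{eq:R1}, we get for every $S'\subseteq S$
\begin{equation}\label{eq:laplace}
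\E\exp\Big(-\sum_{f\in S'}s_f^t\Big)\le\exp\Big(-\sum_{f\in S'}\frac{\mu_f^t}{3\kappa}\Big).
\end{equation}
Fix $e\in S$ and take $S'=S\setminus e$. By Markov's inequality and $\mu_e^t\le2$, the load of $S'$ at level $t$ is at most $2$ with probability at most $15\exp(-M_t/3\kappa)$. This event is in $\cF_{i(e)}$, and outside it $h$ vanishes. So level $t$ contributes at most $15\kappa\exp(-M_t/3\kappa)\sum_{e\in S}w_e^t$.

Apply Claim~\ref{cl:raw} to the first level with $M_t\in(k,k+1]$. All levels in this range together contribute at most
\[
(60\kappa^5/\gamma)(k+1)\exp(-k/3\kappa)\,\OPT .
\]
Summing over $k\ge K_0$ proves the claim.
\end{proof}

Let $t_0$ be the first level with $M_{t_0}\le K_0$; it exists by Claim~\ref{cl:tail}. By Claim~\ref{cl:raw}, $W_{t_0}\le C\cdot\OPT$ with $C=4\kappa^4K_0/\gamma$. Set $\lambda=\eps\gamma/(\kappa^2C)$. Given $t_b$, let $t_{b+1}$ be the first level with $M_{t_{b+1}}<M_{t_b}-\lambda$, if there is one. This splits the levels $t_0,\dots,T$ into $G\le1+K_0/\lambda$ blocks, with block $B_b$ starting at $t_b$.

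Within a block, we charge the other items their load at its first level:
\[
F'(x)=\E\sum_b\sum_{t\in B_b}\sum_e x_er_e^t\ h\Big(s_e^t+\sum_{f\notin A_{i(e)}}x_fs_f^{t_b}\Big).
\]
Loads decrease with $t$, so $F'\le F$ on all solutions. For distinct $e,f\in S$ and $t\in B_b$, regularity gives $\E[r_e^t(s_f^{t_b}-s_f^t)]\le\kappa^2w_e^t(\mu_f^{t_b}-\mu_f^t)$. Since $h$ is $1/\gamma$-Lipschitz,
\begin{equation}\label{eq:blocks}
F'(x^*)\ \ge\ (1-\eps)\OPT-\kappa^2\lambda W_{t_0}/\gamma\ \ge\ (1-2\eps)\OPT .
\end{equation}

\subsection{Finding a solution}

\begin{proof}[Proof of Theorem~\ref{thm:layer}]
Enumerate the levels $t_0,\dots,t_{G-1}$ and a power of two $W'\in[W_{t_0},2W_{t_0}]$. There are $N^{O(G)}$ guesses, and we analyze the correct one. Set
\[
m_e=\frac{\mu_e^{t_0}}{2K_0}+\frac1{2W'}\sum_{t\ge t_0}w_e^t .
\]
Then $m\cdot x^*\le1$. Delete the options with $m_e>1$, and let $Q$ be defined by the mandatory constraints of Section~\ref{sec:core}.

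Extend $h$ to an even function, and write $\iota=\sqrt{-1}$. As a difference of two triangle functions, $h$ satisfies
\[
h(z)=\int\hat h(\xi)\exp(\iota\xi z)\,d\xi,\qquad\hat h(\xi)=\frac{\cos\xi-\cos((1+\gamma)\xi)}{\pi\gamma\xi^2}.
\]
Here $|\hat h|\le\frac1{2\pi}\int h<\frac12$. Restricting the integral to $|\xi|\le\Theta$ changes it by at most $2/(\gamma\Theta)$. Take $\Theta=8\kappa C/(\gamma\eps)$.

Draw $\xi$ uniformly from $[-\Theta,\Theta]$ and a block $b$ uniformly at random, independently of the instance, and add both to every $\cF_i$. Define
\[
y_e=\exp(\iota\xi s_e^{t_b}),\qquad R_e=2\Theta G\,\hat h(\xi)\sum_{t\in B_b}r_e^t\exp(\iota\xi s_e^t).
\]
Since $|y_e-1|\le\Theta s_e^{t_0}$, condition \eqref{eq:dom} holds with
\[
K=2\Theta\kappa K_0,\qquad W=2\Theta G\kappa W'\le4\Theta G\kappa C\cdot\OPT .
\]
Also $|R_e|\le\Lambda W$. If conditional expectations are available, replace $R_e$ by $\E[R_e\mid\cF_{i(e)}]$. This leaves $\Phi$ unchanged and makes $|R_e|\le W$.

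On solutions, $\Phi$ is exactly $F'$ with the Fourier integral restricted to $|\xi|\le\Theta$. So every solution $x$ satisfies
\[
|\Phi(x)-F'(x)|\ \le\ \frac{2\kappa}{\gamma\Theta}\sum_e x_e\sum_{t\ge t_0}w_e^t\ \le\ \frac{4\kappa W'}{\gamma\Theta}\,m\cdot x\ \le\ \eps\OPT\cdot(m\cdot x).
\]
Apply Theorem~\ref{thm:core} with accuracy $\eps/(4\Theta G\kappa C)$, and round its output $\bar x$ to a solution $x$. Since $\E[m\cdot x]\le1$, inequality \eqref{eq:blocks} gives
\[
\E F(x)\ \ge\ \E F'(x)\ \ge\ \E\,\Phi(\bar x)-\eps\OPT\ \ge\ \Phi(x^*)-2\eps\OPT\ \ge\ (1-5\eps)\OPT .
\]
As $F\le\OPT$, with probability at least $1/2$ we have $F(x)\ge(1-10\eps)\OPT$. Repeat a constant number of times for each guess, evaluate all candidates as in Section~\ref{sec:eval}, and return the best. All of $K_0$, $C$, $G$, $\Theta$ and $K$ are polynomial in $\kappa/(\gamma\eps)$. Rescaling $\eps$ completes the proof.
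\end{proof}

\section{Dependent keywords model}\label{sec:sbo}

We express the soft budget as a mixture of hard budgets, one for each level.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $v_e=V_e/\Gamma$ and $c_e=C_e/\Gamma$, and let $g(z)=\E[\Gamma/\max(1,\Gamma z)]$. Then
\[
\E[\val(x)]=\E\Big[\Big(\sum_e x_ev_e\Big)\,g\Big(\sum_e x_ec_e\Big)\Big].
\]
The function $g$ is nonincreasing, $zg(z)$ is nondecreasing, and $g$ is constant on $[0,\tau_1]$, where $\tau_1=1/\max\Gamma$.

Let $\gamma=\eps$ and $\tau_t=(1+\gamma)^{t-1}\tau_1$. Take $T=\poly(N/\eps)$ so that $\tau_T\ge\kappa\sum_e\max_\sigma\cost_e(\sigma)$. Set $g_t=g(\tau_t)-g(\tau_{t+1})$ for $t<T$, and $g_T=g(\tau_T)$. The step function $\bar g(z)=\sum_tg_t\one[z\le\tau_t]$ lies between $g(z)/(1+\gamma)$ and $g(z)$ on $[0,\tau_T]$. On that interval,
\begin{equation}\label{eq:mix}
\frac{g(z)}{1+\gamma}\ \le\ \bar g(z)\ \le\ \sum_tg_th(z/\tau_t)\ \le\ \bar g\Big(\frac z{1+\gamma}\Big)\ \le\ (1+\gamma)g(z).
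\end{equation}
Define a layered instance by
\[
s_e^t=\min(c_e/\tau_t,2),\qquad r_e^t=g_tv_e\one[c_e\le2\tau_t].
\]
Neither truncation affects the value, because $h$ vanishes from $2$ on. By \eqref{eq:mix}, $F(x)$ is within a factor $1+\gamma$ of $\E[\val(x)]$.

It remains to check regularity, with $\cF_i$ generated by $(\theta,\omega_{-i})$. Let $\rho(z)=z/(1+z)$, let $\E_\nu$ denote expectation under the forecast, and set
\[
\mu_e^t=\E_\nu\,\rho(\cost_e/\tau_t),\qquad w_e^t=g_t\,\E_\nu\big[\cl_e\,\one[\cost_e\le2\kappa\tau_t]\big].
\]

\emph{Loads.} For $\beta\in[1/\kappa,\kappa]$, the function $z\mapsto\min(\beta z,2)$ is at least $\rho(z)/\kappa$. Its derivative is at most $9\kappa\rho'(z)$, because $\beta(1+z)^2\le\beta+4+4/\beta\le9\kappa$ when $\beta z\le2$. Together with \eqref{eq:dep}, this gives \eqref{eq:R1} with constant $9\kappa^2$.

\emph{Rewards.} We have $r_e^t\le\kappa g_t\,\cl_e(\omega_i)\,\one[\cost_e(\omega_i)\le2\kappa\tau_t]$. Hence $\E[r_e^t\mid\cF_i]\le\kappa^2w_e^t$, and $r_e^t\le(\kappa/\nu_{\min})w_e^t$ always. For the lower bound, let $z_e=\max(\cost_e/2\kappa,\tau_t)$. Then $\sum_{t'\ge t}w_e^{t'}=\E_\nu[\cl_e\,\bar g(z_e)]$ and $\max(c_e,\tau_t)\le2\kappa^2z_e$. Therefore
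\[
\sum_{t'\ge t}r_e^{t'}h(s_e^{t'})\ \ge\ v_e\,\bar g(\max(c_e,\tau_t))\ \ge\ \frac{\cl_e}\kappa\cdot\frac{\bar g(z_e)}{4\kappa^2}.
\]
Taking expectations loses one more factor $\kappa$.

The instance is thus $9\kappa^4$-regular with $\Lambda=\kappa/\nu_{\min}$, and Theorem~\ref{thm:layer} applies. If the probabilities in \eqref{eq:dep} are computable, a conditional expectation given $\cF_i$ is an explicit sum over the states of keyword $i$.
\end{proof}

\paragraph{Sampling.} By \eqref{eq:mix} and Section~\ref{sec:eval}, $\poly(N,\kappa,1/\eps,1/\nu_{\min})$ samples estimate the expected value of every solution to within $\eps$ times the optimum.

\paragraph{Fractional bids.} In the single-slot setting of \cite{MPS}, a bid $b_i\in[0,1]$ scales both the clicks and the cost of keyword $i$. Let $c_{\max}\ge1$ bound the total cost of all keywords, and offer as options the powers of $1+\eps$ in $[\eps/c_{\max},1]$. Round each bid down to an option, or to zero if there is none below it. Costs only decrease, and the bids that survive lose at most a factor $1+\eps$ in clicks. The others lose at most $\eps(1+\eps)/c_{\max}$ times the expected total number of clicks. This is $O(\eps)$ times the value of bidding on everything. So Theorem~\ref{thm:main} covers fractional bids.

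\section{Extension to pricing and knapsack}\label{sec:ext}

We now prove Theorem~\ref{thm:apps}. In parts (a) and (b), the loads and rewards of item $i$ are functions of $\omega_i$, and $r_e^th(s_e^t)=r_e^t$. By \eqref{eq:dep}, any such instance is $\kappa$-regular with $\mu_e^t=\E_\nu s_e^t$ and $w_e^t=\E_\nu r_e^t$. It has $\Lambda=1/\nu_{\min}$. So it suffices to describe the levels and apply Theorem~\ref{thm:layer}.

\paragraph{(a) Unit-demand pricing.} The buyer has value $v_i(\omega_i)\geq 0$ for item $i$. Given prices $p_i$, she buys an item maximizing $v_i-p_i$, provided that this is nonnegative. Ties go to the higher price and then to the lower index. The seller may withhold items. By Section~\ref{app:prices}, it suffices to consider polynomially many prices, and these are the options.

List all triples (item, price, state) with nonnegative utility, in increasing order of the buyer's preference. Let $\ell_e$ be the position of the realized triple of option $e$, or $0$ if its utility is negative. If $e$ has price $p$, set
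\[
s_e^t=2\cdot\one[t<\ell_e],\qquad r_e^t=p\cdot\one[t=\ell_e].
\]
A selected option is paid exactly when its position is positive and no selected option is ranked higher. So $F$ is the expected revenue.

This reduction uses only that a state and an option determine a priority and a payoff. It therefore also covers assortment selection with dependent utilities, and non-adaptive sequential posted pricing of one item to dependent buyers.

\paragraph{(b) Non-adaptive knapsack.} Item $i$ has size $c_i(\omega_i)$ and value $v_i(\omega_i)$, both nonnegative. Items are inserted in a fixed order, and value is collected for those inserted before the first overflow. Take $\gamma=\eps$. The options of item $i$ are the levels $\ell\in\{1,\dots,n\}$, with
\[
s^t_{i,\ell}=\min(c_i,2)\,\one[t\le\ell],\qquad r^t_{i,\ell}=v_i\,\one[c_i\le1]\,\one[t=\ell].
\]
Given an order, assign decreasing levels along it. Then $F$ is at least the value of the order with capacity $1$. Conversely, given a solution $x$, insert its items by decreasing level, breaking ties arbitrarily. With capacity $1+\eps$ this collects at least $F(x)$.

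\paragraph{(c) Chance-constrained knapsack.} This part uses Theorem~\ref{thm:core} directly, with a profit constraint in $Q$. The proof is in Section~\ref{app:chance}.

\section{Concluding Remarks}

For the problems studied here, bounded dependence affects the running time of an approximation scheme but not its existence. The algorithm establishes tractability and is far from practical, and we have not tried to optimize the degree of the polynomial in its exponent.

Two limitations remain. We assume that each query is attributed to one keyword, so the keyword interactions raised in \cite{MPS} are not covered. Our solutions are also non-adaptive. An adaptive policy can use what it has seen to learn about the remaining items, and we do not know how well the best such policy can be approximated under \eqref{eq:dep}.

\appendix
\section{Appendix}

\subsection{Solving program \eqref{eq:prog}}\label{app:solve}

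The variables are the values of $\cL$ on monomials, all of which lie in $[0,1]$. They range over a rational polytope with a description of length $N^{O(L+d)}$. Let $k\le(|\cA|+1)^{d+1}$ be the number of monomials of degree at most $d+1$.

Each coefficient of $P$ is the expectation of a variable bounded by $2^d\Lambda W$. We also have $\|\cL_cZ\|^2=X_c^{\top}BX_c$. Here $X_c$ lists the values of $\cL_c$ on monomials of degree at most $d$, and $B$ is the real part of the Gram matrix of the coefficients of $Z$. Each entry of $B$ is the expectation of a variable bounded by $2\cdot4^d$.

Estimate $P$ and $B$ by sample averages, so that the estimate of $B$ is positive semidefinite. Suppose that the errors are at most $\zeta W$ per coefficient and $\zeta$ per entry. The entries of $X_c$ lie in $[0,1]$, and $\sum_c\cL(p_c)=1$. So the objective changes by at most $2k^2\zeta W$ at every feasible point. Take $\zeta=\eps/(16k^2)$. By Hoeffding's inequality, $\poly(k,2^d,\Lambda,1/\eps)$ samples make the failure probability at most $\eps/8$. Since $|\Phi|\le W$ on $Q$, failure costs at most $\eps W/4$ in expectation.

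Finally, on the feasible polytope,
\[
\cL(p_c)\,X_c^{\top}BX_c=\max_{Y\text{ with entries in }[0,1]}\ \Big(2\,Y^{\top}B\,\big(\cL(p_c)X_c\big)-\cL(p_c)\,Y^{\top}BY\Big).
\]
The maximum is attained at $Y=X_c$, and both $\cL(p_c)$ and $\cL(p_c)X_c$ are linear in $\cL$. Hence the estimated objective is concave and Lipschitz, with computable supergradients. The ellipsoid method, run in the affine hull of the polytope, returns an exactly feasible point within $\eps W/4$ of the maximum in time $N^{O(L+d)}\poly(\Lambda)$. The three losses total at most $\eps W$.

\subsection{Proof of Theorem~\ref{thm:hard}}

We use the following consequence of \cite[Corollary~2]{Man}. Assume randomized Gap-ETH, and consider set systems in which some $k$ sets cover the universe. For no function $f$ can an algorithm running in time $f(k)N^{o(k)}$ find $k$ sets that cover $2/3$ of the universe.

Given such a system, let $\kappa=\lceil\sqrt{1000k}\rceil$ and $\delta=\kappa^{-2}$. There is one keyword for each set, with cost per click $1$, and one special keyword, with cost per click $1/9$. We specify the scenarios by the total cost of each keyword.
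\begin{itemize}
\item Scenario $0$ has probability $1/2$. The special keyword costs $1/2$, and each set keyword costs $1/(2k)$.
\item The remaining probability is divided equally among the elements $u$. In scenario $u$, the sets containing $u$ cost $1$, and all other keywords cost $\delta$.
\end{itemize}
All costs lie in $[\kappa^{-2},1]$. With forecast cost $1/\kappa$ for every keyword, the instance is $\kappa$-dependent.

The special keyword together with a cover by $k$ sets has value $5$ in scenario $0$, and at least $1$ in every other scenario. So the optimum is at least $3$.

Now consider a solution of value at least $2.9$. Suppose that it bids on $tk$ sets, which cover a fraction $c$ of the universe. Its value in scenario $0$ is at most $1+8/(1+\max(1,t))\le5$. Its value in scenario $u$ is at most $1+8\delta\le1.008$, and at most $(tk+9)\delta$ if $u$ is not covered.

The value in scenario $0$ must therefore be at least $5.8-1.008$, which forces $t\le1.11$. Likewise $c+(tk+9)\delta\ge0.8$, which gives $c\ge0.78$.

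While there are $j>k$ sets, delete the one that covers the fewest elements uniquely. Each deletion keeps at least a fraction $(j-1)/j$ of the coverage. We end with at most $k$ sets that cover at least $0.78/1.11>2/3$ of the universe. Since $\kappa^2=O(k)$, the theorem follows.\qed

\subsection{Discretizing prices}\label{app:prices}

We use the standard discounting argument, usually attributed to Nisan (see \cite{CHK}). Selling a single item earns at least $R_0=\max_{i,\sigma}v_i(\sigma)\nu_i(\sigma)/\kappa$. Start from optimal prices, and withhold the items priced below $\eps R_0$ or above the largest value. This loses at most $\eps R_0$.

Replace each remaining price $p_i$ by a power $p_i'$ of $1+\eps^2$ in $[(1-\eps)p_i,(1-\eps+\eps^2)p_i]$. A buyer who bought $i$ still buys some item $j$. Adding $v_i-p_i\ge v_j-p_j$ and $v_j-p_j'\ge v_i-p_i'$ gives
\[
\eps p_j\ \ge\ p_j-p_j'\ \ge\ p_i-p_i'\ \ge\ \eps(1-\eps)p_i .
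\]
Hence $p_j'\ge(1-\eps)^2p_i$. The number of possible new prices is $\poly(N/\eps)$.

\subsection{Proof of Theorem~\ref{thm:apps}(c)}\label{app:chance}

Item $i$ has a fixed profit $\pi_i\ge0$, a size $c_i(\omega_i)\geq 0$, and a single option. If $p\ge1-\eps$, take all items. Otherwise let $S$ be an optimal set, and put $s_i=\min(c_i,2)$ and $\mu_i=\E_\nu s_i$. The set $S$ fits with probability at least $\eps$. By the argument for \eqref{eq:laplace}, this forces $\mu(S)\le K_0:=\lceil3\kappa\ln(3/\eps)\rceil$.

Enumerate all sets of at most $\lceil\eps^{-3}\rceil$ items as candidates. If $S$ is larger, guess its $\lceil\eps^{-3}\rceil$ most profitable items and fix their variables to $1$. Delete every other item whose profit exceeds the least profit among them. The undecided items now have profit at most $\eps^3\pi(S)$. Also guess $\pi_0\in[(1-\eps)\pi(S),\pi(S)]$, and add the constraint $\pi\cdot x\ge\pi_0$ to $Q$.

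Let $\gamma=\eps$ and $\Theta=2/\eps^2$, and draw $\xi$ uniformly from $[-\Theta,\Theta]$. Real items have $y_i=\exp(\iota\xi s_i)$, $R_i=0$ and $m_i=\mu_i/(2K_0)$. Add a dummy item, fixed to $1$, with $y=1$, $R=2\Theta\hat h(\xi)$ and $m=1/2$. Then \eqref{eq:dom} holds with $K=2\Theta\kappa K_0$ and $W=2\Theta$. On every solution that contains the dummy item, $\Phi(x)$ is within $\eps$ of
\[
q(x)=\E\,h\Big(\sum_ix_is_i\Big).
\]
The set $S$, with the dummy item, lies in $Q$ and has $q\ge1-p$.

Apply Theorem~\ref{thm:core} with accuracy $\eps/W$ and round. The resulting $x$ has $\E\,q(x)\ge1-p-3\eps$. Given $\bar x$, the variance of the profit is at most $\eps^3\pi(S)$ times its mean. By Chebyshev's inequality, the profit is below $(1-\eps)\pi_0$ with probability at most $2\eps$. As $q\le1$, with probability at least $\eps$ we have both $\pi\cdot x\ge(1-\eps)\pi_0$ and $q(x)\ge1-p-6\eps$.

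Repeat $O(1/\eps)$ times for each guess, and estimate $q$ on all candidates to within $\eps$ by sampling. Return the most profitable candidate whose estimate is at least $1-p-7\eps$. Its size exceeds $1+\eps$ with probability at most $1-q(x)\le p+8\eps$. Rescaling $\eps$ completes the proof.\qed

\end{document}
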